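\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcon}{Conjecture}
\renewcommand{\thealphcon}{\Alph{alphcon}}
\newtheorem{alphqu}{Question}
\renewcommand{\thealphqu}{\Alph{alphqu}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\KG}{{\rm KG}}
\newcommand{\SG}{{\rm SG}}
\newcommand{\HH}{{\cal H}}

\begin{document}
\begin{center}
{\Large\bf Linear Thresholds for the Circular Chromatic\\[1mm]
Number of Schrijver and Mycielski Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The topological lower bound on the chromatic number also bounds the circular chromatic number when its value is even, but it can fail to do so when its value is odd. We give a sufficient condition for the odd case. It implies that $\chi_c(M^t(K_n))=n+t$ for $n\geq 4t-1$, where $M^t$ denotes the iterated Mycielskian. Chang, Huang, and Zhu conjectured this equality for $n\geq t+2$, and the previous thresholds were exponential in $t$. For Schrijver graphs, we prove that $\chi_c(\SG(n,k))=\chi(\SG(n,k))$ whenever $n\geq 8k-6$, and that equality fails for every odd $n$ with $2k<n\leq 4k-3$. This answers a question of Hajiabolhassan and Zhu up to a factor of $2$. Moreover, for $t\geq 1$ and $n\geq 8k+4t-7$, the $t$th Mycielskians of $\SG(n,k)$ and of the Kneser graph $\KG(n,k)$ have circular chromatic number $n-2k+2+t$.
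\end{abstract}

\section{Introduction}

Every graph $G$ satisfies $\chi(G)-1<\chi_c(G)\leq\chi(G)$, and a basic problem of circular coloring is to decide when the upper bound is attained \cite{zhu}. For some graph operations the circular chromatic number is well understood. Hajiabolhassan and Taherkhani \cite{ht} expressed its value on odd subdivisions of $G$, and on small fractional powers of $G$, as a function of $\chi_c(G)$. Much less is known about the Mycielskian, and about the other graphs whose chromatic number can be found by topology.

For such graphs parity matters. Simonyi and Tardos \cite{st} proved that an even topological lower bound on $\chi$ is also a lower bound on $\chi_c$. Meunier \cite{meunier} did so independently for Schrijver graphs. For odd values the statement is false. Chen \cite{chen} overcame this difficulty for Kneser graphs. For Schrijver graphs and iterated Mycielskians, however, the odd case has been treated by counting arguments that require very large parameters \cite{ah,hzk,hzm,liu,mc}.

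In this paper we give a topological argument for the odd case. In Section~2 we show that, if a circular coloring beats the topological bound, then a complete bipartite subgraph can be rotated around the circle by changing one vertex at a time. Comparing it with a fixed subgraph gives an obstruction. In Section~3 we deduce a linear threshold for the Chang--Huang--Zhu conjecture on Mycielskians of complete graphs. In Section~4 we treat general Kneser graphs and their Mycielskians, and we prove linear upper and lower bounds on the threshold for Schrijver graphs. These results determine the order of magnitude of both thresholds. Their exact values remain open.

All graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. A vertex is {\em universal} if it is adjacent to all other vertices. For a real number $r\geq 1$, an {\em $r$-coloring} of $G$ is a map $c:V(G)\rightarrow\mathbb{R}/r\mathbb{Z}$ such that the colors of adjacent vertices are at distance at least $1$ on this circle. The circular chromatic number $\chi_c(G)$ is the infimum of all $r$ for which an $r$-coloring exists. If $\chi_c(G)<N$, then $G$ has an {\em injective} $r$-coloring for some $r<N$: stretch the circle slightly and perturb the colors.

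Let $\HH$ be a hypergraph with non-empty edges. Its {\em Kneser graph} $\KG(\HH)$ has the edges of $\HH$ as vertices, two of them being adjacent if they are disjoint. Every graph arises in this way. For $n\geq 2k$, the $k$-subsets of $[n]$ give the graph $\KG(n,k)$. A subset of $[n]$ is {\em stable} if no two of its elements are consecutive modulo $n$. The stable $k$-subsets give the {\em Schrijver graph} $\SG(n,k)$.

The {\em Mycielskian} $M(G)$ is obtained from $G$ by adding, for each $v\in V(G)$, a {\em twin} $v'$ adjacent to the neighbors of $v$ in $G$, and then an {\em apex} $u$ adjacent to all the twins. Put $M^0(G)=G$ and $M^t(G)=M(M^{t-1}(G))$. It is well known that $\chi(M^t(G))=\chi(G)+t$.

A {\em biclique} of $G$ is an ordered pair $\sigma=(A,B)$ of disjoint, possibly empty, sets of vertices such that each vertex of $A$ is adjacent to each vertex of $B$. The sets $A$ and $B$ are its {\em sides}, and $|A|+|B|$ is its {\em size}. The vertices of $A$ have sign $+$ and those of $B$ have sign $-$. The bicliques are the simplices of the box complex $B_0(G)$, which carries the involution $\sigma\mapsto\overline{\sigma}=(B,A)$. As in \cite{st}, the graph $G$ is {\em topologically $s$-chromatic} if there is a continuous map from the sphere $S^{s-1}$ to $B_0(G)$ that takes the antipodal map to this involution. We use the following form of the theorems of Lov\'asz and Schrijver. The case $k=1$ covers the complete graphs.

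\begin{alphthm}[\cite{lovasz,schrijver}, see \cite{st}]\label{LS}
For $n\geq 2k$, the graphs $\SG(n,k)$ and $\KG(n,k)$ have chromatic number $n-2k+2$ and are topologically $(n-2k+2)$-chromatic.
\end{alphthm}

\section{Rotating Bicliques}

We first put the topological hypothesis into its standard combinatorial form. A {\em chain} is a formal sum of bicliques with coefficients modulo $2$. Its {\em terms} are the bicliques with coefficient $1$. The boundary $\partial\sigma$ is the sum of the bicliques obtained from $\sigma$ by deleting one vertex. Both $\partial$ and the involution extend linearly to chains, and they commute.

\begin{defin}
A {\em tower of height $N$} in a graph is a sequence of chains $h_1,\ldots,h_N$ such that every term of $h_i$ has size $i$, the chain $h_1$ has an odd number of terms, and
$$\partial h_{i+1}=h_i+\overline{h_i}\qquad(1\leq i<N).$$
\end{defin}

Note that $\partial(h_i+\overline{h_i})=0$ for all $i$. Given a linear order on the vertices, a biclique is {\em alternating} if its signs alternate in this order. It is {\em positively alternating} if, in addition, its first sign is $+$. Part (b) of the next lemma is Ky Fan's lemma \cite{fan}. We include the short proof.

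\begin{lem}\label{tower}
Let $G$ be a graph.
\begin{description}
\item[a)] If $G$ is topologically $s$-chromatic, then it has a tower of height $s$.
\item[b)] For every tower in $G$ and every linear order on $V(G)$, each chain $h_i+\overline{h_i}$ has an odd number of positively alternating terms. In particular, $h_i$ has an alternating term.
\end{description}
\end{lem}

\begin{proof}
(a) Equivariant simplicial approximation gives an equivariant simplicial map to $B_0(G)$ from an iterated barycentric subdivision of the boundary of the $s$-dimensional cross-polytope. Let $h_i$ be the image, under the induced chain map, of the hemisphere $\{x_i\geq 0,\ x_{i+1}=\cdots=x_s=0\}$.

(b) Let $\alpha(h)$ be the number of positively alternating terms of $h$, modulo $2$. For a biclique $\sigma$ of size at least $2$, we have $\alpha(\partial\sigma)=\alpha(\sigma+\overline{\sigma})$. Indeed, both sides are $1$ if $\sigma$ is alternating. Otherwise $\sigma$ has two consecutive vertices of equal sign. Deleting either of them gives the same sign sequence, and deleting any other vertex gives a non-alternating one, so both sides are $0$. Therefore
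$$\alpha(h_{i+1}+\overline{h_{i+1}})=\alpha(\partial h_{i+1})=\alpha(h_i+\overline{h_i}),$$
and the assertion follows from $\alpha(h_1+\overline{h_1})=1$.
\end{proof}

For the rest of this section, let $F$ be a graph with at least one edge and a tower $h_1,\ldots,h_N$. Let $c$ be an injective $r$-coloring of $F$ with $r<N$. After a rotation, $0$ is not a color. We order the vertices by their colors, regarded as numbers in $(0,r)$.

If $N$ were even, the signs of an alternating term of $h_N$ would alternate all the way around the circle, which would give $r\geq N$. This is the argument of \cite{meunier,st}. Hence
\begin{equation}\label{odd}
N\ \mbox{is odd and}\ N\geq 3.
\end{equation}
Put $m=N-1$. A {\em ring} is an alternating biclique of size $m$. Since $m$ is even, its signs alternate around the circle. A {\em lift} of a ring is an increasing enumeration $x=(x_i)_{i\in\mathbb{Z}}$ of all real numbers that represent a color of one of its vertices. Each $x_i$ inherits the sign of that vertex. We have $x_{i+m}=x_i+r$ and $x_{i+1}-x_i\geq 1$. Consequently,
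$$x_{i+j}-x_i\leq r-(m-j)<j+1\qquad(0\leq j\leq m).$$
Define the {\em windows} of $x$ by
$$W_i(x)=[\,x_{i-1}+1,\ x_{i+1}-1\,].$$
Then $x_i\in W_i(x)$, the windows are pairwise disjoint, and each has length less than $1$. In particular, the vertices whose colors are represented in a given window form an independent set. Moreover,
\begin{equation}\label{far}
z\in W_i(x),\quad w\in W_j(x),\quad j\geq i+2\quad\Longrightarrow\quad w-z\geq j-i,
\end{equation}
because $w-z\geq x_{j-1}-x_{i+1}+2$.

Suppose that a biclique $\sigma$ of size $N$ contains a ring. Then exactly one pair of cyclically consecutive vertices of $\sigma$ has equal signs. We call it the {\em equal pair}. The biclique $\sigma$ contains exactly two rings, each obtained by deleting one vertex of this pair. Let $y$ be a lift of one of them. Replace each $y_i$ that represents a vertex of the equal pair by the representative of the other vertex of the pair in $(y_{i-1},y_{i+1})$. This produces a lift $y'$ of the second ring, and we say that $y'$ is obtained from $y$ by a {\em step across $\sigma$}. For every $i$, the points $y_i$ and $y'_i$ have the same sign and lie in $W_i(y)$. Thus
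\begin{equation}\label{small}
|y_i-y'_i|<1.
\end{equation}

The next lemma shows that some ring can be moved back onto itself with a nonzero rotation.

\begin{lem}\label{rotation}
There are terms $\sigma_1,\ldots,\sigma_L$ of $h_N+\overline{h_N}$, lifts $y^0,\ldots,y^L$ of rings, and an integer $a\neq 0$ such that $y^{\ell}$ is obtained from $y^{\ell-1}$ by a step across $\sigma_\ell$ for $1\leq\ell\leq L$, and $y^L_i=y^0_{i+a}$ for all $i$.
\end{lem}

\begin{proof}
Form a graph $\Gamma$ whose vertices are the rings. Each term of $h_N+\overline{h_N}$ that contains a ring is an edge of $\Gamma$, joining its two rings. Since $\partial(h_N+\overline{h_N})=0$, all degrees are even, and so the edges of $\Gamma$ decompose into cycles.

Call an edge {\em marked} if its equal pair has sign $+$ and consists of its first and last vertices. Thus the arc between these two cyclically consecutive vertices contains $0$. The marked edges are precisely the positively alternating terms of $h_N+\overline{h_N}$. By Lemma~\ref{tower}(b), some cycle $\sigma_1,\ldots,\sigma_L$ of $\Gamma$ has an odd number of marked edges. Choose a lift $y^0$ of its initial ring and take steps along the cycle. The final lift $y^L$ is a lift of the same ring, so $y^L_i=y^0_{i+a}$ for some integer $a$.

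For a lift $y$, let $\nu(y)$ be the least $i$ such that $y_i>0$ and $y_i$ has sign $+$. In a step across a marked edge, exactly one point of sign $+$ passes $0$, so $\nu$ changes by $\pm2$. Every other step leaves $\nu$ unchanged. Hence $\nu(y^L)-\nu(y^0)\equiv 2\pmod 4$, and $a\neq 0$.
\end{proof}

We now compare two lifts $x$ and $y$, of possibly different rings. Let $\Omega(x,y)$ be the set of real numbers that lie both in a window of $x$ and in a window of $y$. For $z\in W_i(x)\cap W_j(y)$, define the {\em offset} of $z$ by
$$\varphi_{x,y}(z)=j-i.$$
Both $\Omega(x,y)$ and $\varphi_{x,y}$ are invariant under translation by $r$, so we may also regard them as defined on the circle.

\begin{lem}\label{offset}
Let $x$ and $y$ be lifts of rings.
\begin{description}
\item[a)] Two points of $\Omega(x,y)$ at distance at least $1$ on the circle have the same offset.
\item[b)] If $\varphi_{x,y}$ is not constant, then the vertices with colors in $\Omega(x,y)$ induce a bipartite subgraph of $F$.
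\end{description}
\end{lem}

\begin{proof}
(a) Choose representatives $z,w$ of the two points with $1\leq w-z\leq r-1$. Write
$$z\in W_i(x)\cap W_j(y),\qquad w\in W_{i+b}(x)\cap W_{j+b'}(y).$$
Then $w-z\geq b'$. This follows from (\ref{far}) if $b'\geq 2$, and is trivial otherwise. Since $z+r\in W_{i+m}(x)$, the same argument gives $z+r-w\geq m-b$. Adding the two inequalities, we obtain $m+b'-b\leq r<m+1$, so $b'\leq b$. By symmetry, $b'=b$.

(b) Consider any two points with different offsets. By (a), they have representatives $z<w$ with $w-z<1$. Define $b$ and $b'$ as above. By (\ref{far}) they belong to $\{0,1\}$, and they are distinct. Hence $z$ and $w$ lie in a common window of one lift and in consecutive windows of the other.

Fix such a pair. Interchanging $x$ and $y$ if necessary, we may assume that $z,w\in W_i(x)$, $z\in W_j(y)$, and $w\in W_{j+1}(y)$. Any point of $\Omega(x,y)$ differs in offset from $z$ or from $w$. By the previous paragraph, it has a representative $p$ in $W_i(x)\cup W_j(y)\cup W_{j+1}(y)$. If $p\in W_i(x)$, then $p$ is at distance less than $1$ from both $z$ and $w$. By (\ref{far}), the window of $y$ containing $p$ then has index $j$ or $j+1$. So $\Omega(x,y)$ is covered on the circle by two windows, and the assertion follows.
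\end{proof}

We say that a vertex $v$ {\em clears} a biclique $\sigma$ if, for one of the two sides of $\sigma$, the color $c(v)$ is at distance at least $1$ from the colors of all vertices on that side. Let $U(\rho,\sigma)$ be the set of vertices that clear both $\rho$ and $\sigma$. The following obstruction is our main tool.

\begin{thm}\label{obstruction}
Let $F$ be a graph with at least one edge and a tower $h_1,\ldots,h_N$, and let $c$ be an injective $r$-coloring of $F$ with $r<N$. Then $h_{N-1}$ has a term $\rho$ with the following properties.
\begin{description}
\item[a)] For some term $\sigma$ of $h_N$, the set $U(\rho,\sigma)$ induces a bipartite subgraph of $F$.
\item[b)] For every clique $Q$ of $F$, there is a term $\sigma$ of $h_N$ with $U(\rho,\sigma)\cap Q=\varnothing$.
\end{description}
\end{thm}

\begin{proof}
By Lemma~\ref{tower}(b), some term $\rho$ of $h_{N-1}$ is a ring. Let $x$ be a lift of $\rho$, and take $\sigma_\ell$, $y^\ell$, and $a$ from Lemma~\ref{rotation}. Put
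$$U_\ell=U(\rho,\sigma_\ell),\qquad \Omega_\ell=\Omega(x,y^\ell),\qquad \varphi_\ell=\varphi_{x,y^\ell}.$$
Either $\sigma_\ell$ or $\overline{\sigma_\ell}$ is a term of $h_N$, and the same vertices clear these two bicliques. So it is enough to find the required sets among $U_1,\ldots,U_L$. Since $W_j(y^L)=W_{j+a}(y^0)$, we have
\begin{equation}\label{shift}
\Omega_L=\Omega_0\qquad\mbox{and}\qquad\varphi_L=\varphi_0-a.
\end{equation}

We claim that every $v\in U_\ell$ satisfies
\begin{equation}\label{same}
c(v)\in\Omega_{\ell-1}\cap\Omega_\ell\qquad\mbox{and}\qquad\varphi_{\ell-1}(c(v))=\varphi_\ell(c(v)).
\end{equation}
Let $z$ represent $c(v)$. As $v$ clears $\rho$, the point $z$ is at distance at least $1$ from all points of $x$ of one sign. It lies between two successive points of that sign, and so it belongs to a window of $x$. Next, let $\varepsilon$ be the sign of a side of $\sigma_\ell$ all of whose colors are at distance at least $1$ from $c(v)$. In the same way, $z\in W_j(y^{\ell-1})$ for some $j$ such that $y^{\ell-1}_{j-1}$ and $y^{\ell-1}_{j+1}$ have sign $\varepsilon$. By (\ref{small}), we have $y^\ell_{j-1}<z<y^\ell_{j+1}$. These two points also represent vertices of $\sigma_\ell$ of sign $\varepsilon$, so they are at distance at least $1$ from $z$. Hence $z\in W_j(y^\ell)$, which proves (\ref{same}).

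(a) Suppose that no $U_\ell$ induces a bipartite graph. By (\ref{same}) and Lemma~\ref{offset}(b), each of $\varphi_0,\ldots,\varphi_L$ is constant. The sets $U_\ell$ are non-empty, so (\ref{same}) shows that all these constants are equal. This contradicts (\ref{shift}).

(b) Suppose that there is a vertex $v_\ell\in U_\ell\cap Q$ for every $\ell$, and put $v_{L+1}=v_1$. For $1\leq\ell\leq L$, the vertices $v_\ell$ and $v_{\ell+1}$ are equal or adjacent, and their colors lie in $\Omega_\ell$. By (\ref{same}) and Lemma~\ref{offset}(a),
$$\varphi_{\ell-1}(c(v_\ell))=\varphi_\ell(c(v_\ell))=\varphi_\ell(c(v_{\ell+1})).$$
It follows that $\varphi_0(c(v_1))=\varphi_L(c(v_1))$, again contrary to (\ref{shift}).
\end{proof}

\section{Circular Chromatic Number of Iterated Mycielskians}

Chang, Huang, and Zhu \cite{chz} showed that $\chi_c(M^t(K_{t+1}))<\chi(M^t(K_{t+1}))$ for $t\geq 1$. They proposed that this cannot happen for larger complete graphs.

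\begin{alphcon}[\cite{chz}]\label{CHZ}
If $n\geq t+2$, then $\chi_c(M^t(K_n))=n+t$.
\end{alphcon}

The conjecture holds for $t\leq 2$ \cite{chz} and when $n+t$ is even \cite{st}. Hajiabolhassan and Zhu \cite{hzm} obtained the equality for $n\geq 2^t+2$. Liu \cite{liu} lowered this threshold to $2^{t-1}+2t-2$ for $t\geq2$, and Ma and Cai \cite{mc} obtained $\frac{11}{12}2^{t-1}+2t+\frac13$ for $t\geq4$.

Call a vertex of $M^t(G)$ {\em ordinary} if it arises from a vertex of $G$, its {\em origin}, by taking twins zero or more times. The remaining $2^t-1$ vertices are the {\em roots}. They are the apexes and their iterated twins. Two facts follow by induction on $t$. Adjacent ordinary vertices have adjacent origins. Also, a vertex of $G$ is adjacent to an ordinary vertex $w$ if and only if it is adjacent to the origin of $w$.

As in \cite{hzm,liu,mc}, we look at roots whose colors are close to the colors of universal vertices. The exponential bounds in those papers come from the total number of roots. Theorem~\ref{obstruction} allows us to count only the roots in two terms of a tower, and we now construct a tower whose terms have few roots. The construction is a chain version of the known fact that the Mycielskian raises the topological bound by one; see \cite{stiebitz,st}.

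\begin{lem}\label{fewroots}
If $G$ is topologically $s$-chromatic, then $M^t(G)$ has a tower $h_1,\ldots,h_{s+t}$ in which every term of $h_i$ contains at most $\max\{0,i-s\}$ roots.
\end{lem}

\begin{proof}
We use induction on $t$. The case $t=0$ is Lemma~\ref{tower}(a). Let $h_1,\ldots,h_{s+t}$ be such a tower in $F=M^t(G)$, and let $u$ be the apex of $M(F)$. Fix a linear order on $V(F)$. For a biclique $\sigma=(A,B)$ of $F$ with $A=\{a_1<\cdots<a_p\}$, let $A'$ be the set of twins of the vertices of $A$, and put
$$P\sigma=\sum_{i=1}^{p}\big(\{a_1',\ldots,a_i',a_i,\ldots,a_p\},\,B\big),\qquad C\sigma=(A',\,B\cup\{u\}).$$
All these pairs are bicliques of $M(F)$. Each has at most one more root than $\sigma$. Extend $P$ and $C$ linearly. The usual prism and cone identities read
$$(\partial P+P\partial)\sigma=\sigma+(A',B),\qquad(\partial C+C\partial)\sigma=(A',B).$$
So $D=P+C$ satisfies $(\partial D+D\partial)\sigma=\sigma$. Define $h_{s+t+1}=D(h_{s+t}+\overline{h_{s+t}})$. Since $h_{s+t}+\overline{h_{s+t}}$ has zero boundary, $\partial h_{s+t+1}=h_{s+t}+\overline{h_{s+t}}$. Every term of $h_{s+t+1}$ has at most $t+1$ roots, as required.
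\end{proof}

\begin{thm}\label{universal}
Let $t\geq 1$, and let $G$ be a topologically $s$-chromatic graph with at least $4t-1$ universal vertices. Then $\chi_c(M^t(G))\geq s+t$.
\end{thm}

\begin{proof}
Put $N=s+t$, and suppose that $M^t(G)$ has an injective $r$-coloring $c$ with $r<N$. Take the tower of Lemma~\ref{fewroots}, and let $Q$ be the clique of universal vertices of $G$. Let $\rho$ and $\sigma$ be any terms of $h_{N-1}$ and $h_N$, respectively. Together they contain at most $2t-1$ roots. At most two vertices of $Q$ have colors at distance less than $1$ from a given point. Since $|Q|>2(2t-1)$, there is a vertex $v\in Q$ such that $c(v)$ is at distance at least $1$ from the colors of all these roots.

The vertices with origin $v$ are pairwise non-adjacent, so some side of $\sigma$ contains none of them. As $v$ is universal in $G$, it is adjacent to every ordinary vertex on that side. Hence $v$ clears $\sigma$. For the same reason it clears $\rho$. Thus $U(\rho,\sigma)$ meets $Q$ for all $\rho$ and $\sigma$, contrary to Theorem~\ref{obstruction}(b).
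\end{proof}

\begin{cor}\label{complete}
If $t\geq 1$ and $n\geq 4t-1$, then $\chi_c(M^t(K_n))=n+t$.
\end{cor}

\begin{proof}
The graph $K_n$ is topologically $n$-chromatic, all its vertices are universal, and $\chi(M^t(K_n))=n+t$.
\end{proof}

Corollary~\ref{complete} improves the earlier thresholds for every $t\geq 5$. By the example of \cite{chz}, it is within a factor of $4$ of the best possible one. It does not decide Conjecture~\ref{CHZ} when $t+2\leq n\leq 4t-2$ and $n+t$ is odd. In particular, it leaves open the case $M^3(K_6)$ discussed in \cite{bamberg}.

\section{Kneser and Schrijver Graphs}

Schrijver graphs with $k\geq 2$ have no universal vertices. In a Kneser graph, however, every biclique gives a $2$-coloring of the ground set. Two bicliques give a $4$-coloring, and its monochromatic edges can play the role of the universal vertices. This suggests the following parameter.

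\begin{defin}
Let $\HH$ be a hypergraph. For a map $f:V(\HH)\rightarrow[4]$, let $\HH_f$ consist of the edges of $\HH$ on which $f$ is constant. Define
$$\kappa(\HH)=\min_f\ \chi(\KG(\HH_f)),$$
where the graph without vertices has chromatic number $0$.
\end{defin}

\begin{thm}\label{general}
Let $G=\KG(\HH)$ be topologically $s$-chromatic, and let $t\geq 0$. If $\kappa(\HH)\geq\max\{3,4t+1\}$, then $\chi_c(M^t(G))\geq s+t$.
\end{thm}

\begin{proof}
Put $N=s+t$, and suppose that $M^t(G)$ has an injective $r$-coloring $c$ with $r<N$. Since $\kappa(\HH)\geq3$, the graph $G$ has an edge. Take the tower of Lemma~\ref{fewroots}, and let $\rho$ and $\sigma$ be any terms of $h_{N-1}$ and $h_N$, respectively.

The origins of ordinary vertices are edges of $\HH$. For $\tau=(A,B)\in\{\rho,\sigma\}$, let $X_\tau\subseteq V(\HH)$ be the union of the origins of the ordinary vertices in $A$. The origins of the ordinary vertices in $B$ are disjoint from $X_\tau$. Therefore an edge of $\HH$ contained in $X_\tau$ is adjacent in $M^t(G)$ to all ordinary vertices in $B$. Likewise, an edge of $\HH$ disjoint from $X_\tau$ is adjacent to all ordinary vertices in $A$.

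Let $f$ be the $4$-coloring of $V(\HH)$ that records membership in $X_\rho$ and in $X_\sigma$. By the previous paragraph, a vertex of $\KG(\HH_f)$ belongs to $U(\rho,\sigma)$ unless its color is at distance less than $1$ from the color of a root in $\rho$ or $\sigma$. There are at most $\max\{0,2t-1\}$ such roots. The vertices with colors at distance less than $1$ from a point $p$ are covered by two independent sets, given by the arcs $(p-1,p]$ and $(p,p+1)$. Hence the subgraph induced by $U(\rho,\sigma)$ has chromatic number at least
$$\kappa(\HH)-2\max\{0,2t-1\}\geq 3.$$
This holds for all $\rho$ and $\sigma$, contrary to Theorem~\ref{obstruction}(a).
\end{proof}

Alishahi and Hajiabolhassan \cite{ah} proved that $\chi_c$ and $\chi$ agree on $M^t(\KG(n,k))$ once $n$ exceeds a bound that is exponential in $t$. Theorem~\ref{general} gives a bound that is linear in both $k$ and $t$, and it applies to the Schrijver subgraph as well.

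\begin{cor}\label{schrijver}
Let $k$ be a positive integer.
\begin{description}
\item[a)] If $n\geq 8k-6$, then $\chi_c(\SG(n,k))=n-2k+2$.
\item[b)] If $t\geq 1$ and $n\geq 8k+4t-7$, then
$$\chi_c(M^t(\SG(n,k)))=\chi_c(M^t(\KG(n,k)))=n-2k+2+t.$$
\end{description}
\end{cor}

\begin{proof}
Let $\HH$ be the hypergraph of stable $k$-subsets of $[n]$. For $W\subseteq[n]$, let $G_W$ be the subgraph of $\SG(n,k)$ induced by the stable $k$-sets contained in $W$. We claim that $\chi(G_W)\geq|W|-2k+2$. This is trivial if $|W|\leq 2k-2$. If $|W|=2k-1$, we may assume by rotation that $n\notin W$. The first, third, \ldots, last elements of $W$ then form a stable $k$-set. If $|W|\geq 2k$, then $G_W$ contains a copy of $\SG(|W|,k)$, and Theorem~\ref{LS} applies.

For a $4$-coloring $f$ of $[n]$ with classes $W_1,\ldots,W_4$, the graph $\KG(\HH_f)$ is the join of the four graphs $G_{W_i}$. Consequently,
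$$\kappa(\HH)\geq n-8k+8.$$
Theorems~\ref{LS} and~\ref{general} now give the lower bound in (a) for $n\geq 8k-5$. For $n=8k-6$ the number $n-2k+2$ is even, and the bound follows from (\ref{odd}). The same two theorems give the lower bound in (b) for $M^t(\SG(n,k))$, which is a subgraph of $M^t(\KG(n,k))$. In each case the lower bound equals the chromatic number.
\end{proof}

Lih and Liu \cite{ll} proved that $\chi_c(\SG(n,2))=n-2$ for $n\geq 6$. They conjectured that, for every fixed $k$, the equality $\chi_c(\SG(n,k))=\chi(\SG(n,k))$ holds for all large $n$. Hajiabolhassan and Zhu \cite{hzk} confirmed this by a counting argument; the explicit threshold they gave for Kneser graphs was $2k^2(k-1)$. They then asked for the true threshold.

\begin{alphqu}[\cite{hzk}]\label{HZ}
For $k\geq 2$, what is the least integer $n_0(k)$ such that $\chi_c(\SG(n,k))=\chi(\SG(n,k))$ for all $n\geq n_0(k)$?
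\end{alphqu}

Besides the odd cycles $\SG(2k+1,k)$, Schrijver graphs with $\chi_c<\chi$ were found by Simonyi and Tardos \cite{st}. In their examples $n-2k$ is odd and $k$ is very large compared with $n-2k$. The following direct construction works up to $n=4k-3$.

\begin{thm}\label{construction}
Let $n>2k$ be odd, and put $q=\left\lfloor\frac{n-1}{n-2k+1}\right\rfloor$. Then
$$\chi_c(\SG(n,k))\leq n-2k+1+\frac1q.$$
In particular, if $n\leq 4k-3$, then $\chi_c(\SG(n,k))\leq\chi(\SG(n,k))-\frac12$.
\end{thm}

\begin{proof}
Write $n-2k+1=2m$ and $p=2mq+1$. Then $q\geq1$ and $p\leq n$. We color the stable $k$-sets with elements of $\mathbb{Z}_p$ so that disjoint sets receive colors at cyclic distance at least $q$. Dividing by $q$ then gives a $\frac pq$-coloring, and $\frac pq=2m+\frac1q$.

Divide $[n]$ into the blocks $B_i=2qi+[2q]$, for $0\leq i<m$, and the remainder $R=\{2qm+1,\ldots,n\}$, which has odd size. A stable set has at most $q$ elements in each block. Call a stable $k$-set {\em heavy} if it has $q$ elements in some block, and {\em light} otherwise. The $q$-subsets of $[2q]$ that contain no two consecutive integers are
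$$T_j=\{2l-1:\ 1\leq l\leq j\}\cup\{2l:\ j<l\leq q\}\qquad(0\leq j\leq q).$$

For a heavy set $A$, choose $i$ and $j$ with $A\cap B_i=2qi+T_j$, and give $A$ the color $2qi+j$. Colors arising from different blocks are at cyclic distance at least $q$. If two disjoint heavy sets use the same block, with indices $j$ and $j'$, then $T_j\cap T_{j'}=\varnothing$. This forces $\{j,j'\}=\{0,q\}$, so their colors are at distance $q$.

Now let $A$ be light. Then
$$k=|A|\leq m(q-1)+\frac{|R|+1}{2}=\frac{n+1}{2}-m=k.$$
So $A$ has exactly $q-1$ elements in every block, and $A\cap R=\{2qm+1,2qm+3,\ldots,n\}$. In particular, all light sets contain $n$, and no two of them are adjacent. It remains to find a color for $A$ that is far from the colors of its heavy neighbors.

Suppose that $A$ is disjoint from both $2qi+T_j$ and $2qi+T_{j'}$, where $j<j'$. Then $A$ misses the pair $2qi+\{2l-1,2l\}$ whenever $j<l\leq j'$. Since $A$ has $q-1$ elements in $B_i$, and at most one in each of its $q$ pairs, we get $j'=j+1$. Hence there are integers $b_i$, with $2qi\leq b_i\leq 2qi+q-1$, such that every heavy neighbor of $A$ has its color in
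$$\bigcup_{i=0}^{m-1}\{b_i,\,b_i+1\}.$$
Put $b_m=b_0+p$. The $m$ positive differences $b_{i+1}-b_i$ add up to $2mq+1$, so $b_{i+1}-b_i\geq 2q+1$ for some $i$. The color $b_i+1+q$ is then at cyclic distance at least $q$ from every element of the displayed set. We give this color to $A$, which completes the coloring.

For the last assertion, note that $q\geq 2$ if and only if $n\leq 4k-3$.
\end{proof}

Together with Corollary~\ref{schrijver}(a), this answers Question~\ref{HZ} up to a factor of $2$.

\begin{cor}
For every $k\geq 2$, we have $4k-2\leq n_0(k)\leq 8k-6$.
\end{cor}

For $k=2$ the lower bound is exact by \cite{ll}. We do not know whether it is exact for larger $k$.

\end{document}
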